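# Singular Radon transforms and maximal functions without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the convexity hypothesis from the theorem of Seeger and Wainger on variable plane curves. If the slope is monotone up to a factor $\kappa^{\pm1}$, the maximal function is bounded on $L^p$ for $p>2\kappa/(\kappa+1)$, and this range is sharp for every $\kappa$. For the singular Radon transform, convexity is replaced by an optimal Dini condition.

## 1. Introduction

Seeger and Wainger [19] proved $L^p$ bounds for maximal functions and singular Radon transforms along variable plane curves under two hypotheses, doubling and convexity. We determine what happens when the second one is dropped.

Let $\Omega\Subset\Omega_1\Subset\Omega_0$ be bounded open sets in $\mathbb R^2$. Let $\Gamma(x,t)$, $x\in\Omega_0$, $|t|\le c_0$, be a family of curves with $\Gamma(x,0)=x$. We assume that $\Gamma$, its $t$-derivative $\dot\Gamma$, and all their $x$-derivatives are continuous. For small $c_0$ the map $\Gamma(\cdot,t)$ has an inverse $\Gamma^*(\cdot,t)$ near $\overline{\Omega_1}$. For small $\varepsilon$ and a smooth cutoff $\omega$ supported in $\Omega_0\times[-\varepsilon,\varepsilon]$, put
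$$
\mathcal Mf(x)=\sup_{0<h<\varepsilon}\frac1{2h}\int_{-h}^h|f(\Gamma(x,t))|\,dt,\qquad
\mathcal Rf(x)=\mathrm{p.v.}\int\omega(x,t)f(\Gamma(x,t))\frac{dt}t .
$$
The hypotheses of [19] concern the determinant
$$
G(x,t)=\det\big(\dot\Gamma(x,t),\ \dot\Gamma^*(w,0)\big)_{w=\Gamma(x,t)}
$$
and the function $G^*$ obtained by exchanging $\Gamma$ and $\Gamma^*$. For $\Gamma(x,t)=x+(t,\psi(t))$ with $\psi'(0)=0$, one has $|G|=|G^*|=|\psi'|$.

A *doubling function* is a continuous $g\ge0$, vanishing exactly at $0$, such that $g(t_2)\ge2g(t_1)$ whenever $t_2\ge At_1$.

**Doubling Hypothesis (D.H.).** *For some doubling function $g$,*
$$
C_0^{-1}g(|t|/A)\le|G(x,t)|\le C_0\,g(A|t|),\qquad x\in\Omega_1,\ |t|\le c_0 .
$$

In [19] this is assumed for both $G$ and $G^*$, together with a convexity hypothesis: on each side of $t=0$ one has $\partial_tG=a+O(|G|)$ with $a$ of constant sign, and likewise for $G^*$. We measure the failure of convexity by the amount by which $|G|$ can decrease:
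$$
\varpi_G(\delta)=\sup\Big\{\log\frac{|G(x,s)|}{|G(x,t)|}:\ x\in\Omega_1,\ 0<|t|\le c_0,\ 1-\delta\le\frac st\le1\Big\},
\tag{1.1}
$$
$$
\kappa(G)=\lim_{\delta\to0}e^{\varpi_G(\delta)/2}\in[1,\infty].
\tag{1.2}
$$
Under the hypotheses of [19], $e^{C|t|}|G(x,t)|$ increases with $|t|$. Hence $\varpi_G(\delta)=O(\delta)$ and $\kappa(G)=1$. On the other hand, $\kappa(G)\le\kappa$ already follows from the size condition
$$
\kappa^{-1}g(|t|)\le|G(x,t)|\le\kappa\,g(|t|),\qquad g\text{ an increasing doubling function}.
\tag{1.3}
$$

**Theorem A.** *Suppose that $G$ satisfies (D.H.) and that $\kappa=\kappa(G)<\infty$. Then $\mathcal M$ is bounded from $L^p$ to $L^p(\Omega)$ for*
$$
p>\frac{2\kappa}{\kappa+1}.
$$

Nothing is assumed about $G^*$ or about $\partial_tG$. In particular, (1.3) with any constant gives boundedness on $L^2$, and $\varpi_G(0+)=0$ gives boundedness for all $p>1$.

We say that $\Gamma$ is in *normal form* if
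$$
\Gamma(x,t)=(x_1+t,\gamma(x,t)),\qquad\gamma(x,0)=x_2,\quad\dot\gamma(x,0)=0 .
\tag{1.4}
$$
Then $\Gamma^*(y,t)=(y_1-t,\gamma^*(y,t))$, $|G|=|\dot\gamma|$ and $|G^*|=|\dot\gamma^*|$.

**Theorem B.** *Let $\Gamma$ be in normal form, or let $\dot\Gamma$ be Lipschitz in $t$. Suppose that $G$ and $G^*$ satisfy (D.H.) with the same $g$, and that*
$$
\int_0^{1/2}\big(\varpi_G(\delta)+\varpi_{G^*}(\delta)\big)\frac{d\delta}\delta<\infty .
\tag{1.5}
$$
*Then $\mathcal R$ is bounded from $L^p$ to $L^p(\Omega)$ for $1<p<\infty$.*

Both theorems are optimal, even for translation invariant families.

**Theorem C.** *Consider $\Gamma(x,t)=x+(t,\psi(t))$, with $\psi\in C^1$ odd and $\psi'(0)=0$.*

(i) *For every $\kappa>1$ there is a $\psi$ satisfying (1.3) for which $\mathcal M$ is not of weak type $(p,p)$ for any $p\le2\kappa/(\kappa+1)$. One can arrange either that $g(t)=t$ or that $\psi\in C^\infty$.*

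(ii) *There is a $\psi$ satisfying (D.H.), with $\kappa(G)=\infty$, for which $\mathcal M$ is unbounded on $L^p$ for all $p<\infty$.*

(iii) *Let $\Theta$ be a concave modulus of continuity with $\int_0^1\Theta(\delta)\,d\delta/\delta=\infty$. There is a $\psi$ with $\psi'(t)\approx|t|$ and $\varpi_G=\varpi_{G^*}\lesssim\Theta$ for which $\mathcal R$, with $\omega=1$ near $\overline\Omega\times\{0\}$, is unbounded on every $L^p$.*

We do not decide whether a restricted weak type inequality holds at the critical exponent.

The translation invariant convex case is due to Carlsson et al. [8]. For even convex curves, doubling is necessary for the boundedness of $\mathcal R$ [16]. Variable convex curves were treated before [19] by Seeger [18] and by Carbery and Pérez [7]. See [9] for the finite type case and [14], [22] for the Heisenberg group. The papers [6], [23] go in a different direction from ours: they keep convexity and translation invariance, and treat curves whose derivative need not double. Nonconvex curves appear in [21], [20], [3], under conditions on higher derivatives or as polynomial images of convex curves.

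The exponent dual to $2\kappa/(\kappa+1)$ is Astala's integrability exponent for $\kappa$-quasiconformal maps [1], and our proof of Theorem A passes through a Beltrami equation. It uses the following theorem of Nazarov and Volberg [17] (see also [2]): *the operator $T$ with Fourier multiplier $(\xi_2^2-\xi_1^2)/|\xi|^2$ satisfies*
$$
\|Tf\|_{L^r(\mathbb R^2)}\le(r-1)\|f\|_{L^r(\mathbb R^2)},\qquad2\le r<\infty .
\tag{1.6}
$$
We also use Córdoba's method of counting intersections [10], and the bootstrap of Nagel, Stein and Wainger [15] and Christ, in the form given in [19]. Related estimates for cone-valued fields with controlled divergence are in [13], [11]. The frequency decomposition for Theorem B follows [19]. The examples combine Faraco's staircase laminates [12] (see also [4]) with a transference device of Bourgain [5].

**Reduction to the normal form.** The reduction is that of [19]. Let $X=\dot\Gamma(\cdot,0)=-\dot\Gamma^*(\cdot,0)$. Since $G\ne0$ for $t\ne0$, the field $X$ has no zero in $\overline\Omega$. Choose local coordinates in which $X=(1,0)$, and use $\tilde t=\Gamma_1(x,t)-x_1$ as parameter. This gives (1.4).

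The change of parameter is bi-Lipschitz and fixes $0$. The function $G$ is multiplied by a Jacobian evaluated at $\Gamma(x,t)$ and by $1/\dot\Gamma_1$. Both factors are uniformly continuous and bounded away from zero. So (D.H.) persists, and the new modulus is at most $\varpi_G(C\delta)+o(1)$. The same holds for $G^*$.

If $\dot\Gamma$ is Lipschitz in $t$, the term $o(1)$ is $O(\delta)$, and $dt/t-d\tilde t/\tilde t$ has bounded density. Bounded kernels in $t$ give bounded operators. Thus it suffices to prove Theorems A and B in the normal form, for $x$ in a small square $V$ and small $t$, with the hypotheses valid near $\overline V$.

Section 2 contains two preliminary lemmas. In §3 we prove Theorems A and B, assuming a Kakeya type inequality which is established in §4. The examples are in §5.

## 2. Preliminary decompositions and vector-valued estimates

Let $M_1,M_2$ be the Hardy–Littlewood operators in the two variables, and $M=M_1M_2$. Put $I_j=\{t:2^{-j-1}\le|t|\le2^{1-j}\}$ and
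$$
\mathcal A_jf(x)=1_V(x)\,2^j\int_{I_j}f(\Gamma(x,t))\,dt .
$$
In §§2–3 the scale $j$ ranges over a finite set of integers, so large that $1/2\le\partial_{x_2}\gamma\le2$ for $t\in I_j$. No constant depends on this set. The $\mathcal A_j$ are uniformly bounded on $L^1$ and $L^\infty$. Let $\mathfrak M_p<\infty$ be the $L^p$ operator norm of $f\mapsto\sup_j\mathcal A_j|f|$.

Write $\varpi$ for the modulus (1.1) of $\dot\gamma$, and set
$$
g_j^+=\sup_{x\in V,\ |t|\le2^{1-j}}|\dot\gamma(x,t)|,\qquad g_j^-=\inf_{x\in V,\ t\in I_j}|\dot\gamma(x,t)| .
$$
For Theorem B, the extrema defining $\varpi$ and $g_j^\pm$ are taken over both $\dot\gamma$ and $\dot\gamma^*$. By (D.H.) there is a $j_0$ with $0<g^+_{j+j_0}\le g_j^-/2$. Consequently,
$$
\text{for each }C,\text{ the intervals }[g_j^-/C,\ Cg_j^+]\text{ have bounded overlap.}
\tag{2.1}
$$
Let $a_j$ and $b_j$ be the integer parts of $\log_2(2^j/g_j^+)$ and $\log_2(2^j/g_j^-)$. Then
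$$
a_j<a_{j+1},\qquad a_j\le b_j<a_{j+j_0},\qquad|\gamma(x,t)-x_2|\le2^{1-a_j}\quad(t\in I_j).
\tag{2.2}
$$

**Lemma 2.1.** *Let $0<\delta\le1/2$. For each $x\in V$, the set $I_j$ splits into finitely many intervals $I$, depending measurably on $x$, with numbers $\theta_I\in(1+\delta)^{\mathbb Z}\cap[g_j^-/2,g_j^+]$ such that*
$$
e^{-\varpi(\delta)}\theta_I\le|\dot\gamma(x,t)|\le(1+\delta)\theta_I\quad(t\in I),\qquad\sum_I\theta_I^{-1}\le\frac{C}{\delta^2g_j^-}.
\tag{2.3}
$$

*Proof.* Consider $t>0$; the other side is the same. Cut $[2^{-j-1},2^{1-j}]$ into $O(1/\delta)$ intervals $[t',t'']$ with $t'/t''\ge1-\delta$. On each of them, $H(t)=\max_{t'\le s\le t}|\dot\gamma(x,s)|$ is nondecreasing and $e^{-\varpi(\delta)}H\le|\dot\gamma|\le H$. Take the nonempty sets $\{\theta\le H<(1+\delta)\theta\}$ with $\theta\in(1+\delta)^{\mathbb Z}$. Summing a geometric series gives the last inequality. ∎

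**Lemma 2.2.** *For $1<p\le s<\infty$ and any sequence $j(n)$,*
$$
\big\|(\mathcal A_{j(n)}f_n)_n\big\|_{L^p(\ell^s)}\lesssim\mathfrak M_p^{1-p/s}\,\|(f_n)_n\|_{L^p(\ell^s)} .
$$
*If the integration in each $\mathcal A_j$ is restricted to an $x$-dependent set of measure at most $\eta2^{-j}$, one gains the factor $\eta^{(p-1)/s}$.*

*Proof.* The restricted operators have norm $O(1)$ on $L^1$ and $O(\eta)$ on $L^\infty$. So the norm on $L^p(\ell^p)$ is $O(\eta^{1-1/p})$. By positivity, the norm on $L^p(\ell^\infty)$ is at most $\mathfrak M_p$. Now interpolate. ∎

## 3. $L^p$-boundedness of the two operators

Fix $\kappa>1$. An *arc of class $\theta$* is a $C^1$ graph $\alpha(t)=(t,\psi(t))$ over a compact interval $I$, with $\theta/\kappa\le\psi'\le\kappa\theta$. With $d(t)=\operatorname{dist}(t,\partial I)$, define measures by
$$
\int f\,d\mu_\alpha=\int_If(\alpha(t))\,dt,\qquad
\int f\,d\lambda_\alpha=\frac12\int_I\int_{-1}^1f\big(t,\psi(t)+s\theta d(t)\big)\,ds\,dt .
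$$
Thus $\lambda_\alpha$ is a vertical thickening of $\mu_\alpha$.

**Proposition 3.1.** *Let $2<q<2\kappa/(\kappa-1)$ and $B>1$, and let $\theta_1,\dots,\theta_N>0$ satisfy $\theta_j\ge B\theta_{j+1}$. Let $\nu_j$ be a finite positive measure on a measurable family of arcs of class $\theta_j$. Suppose that each $U_j=\int\mu_\alpha\,d\nu_j(\alpha)$ is a bounded function with compact support, and that $\Lambda=\sum_j\int\lambda_\alpha\,d\nu_j(\alpha)$ belongs to $L^q$. Then*
$$
\Big\|\sum_jU_j\Big\|_q\le C(q,\kappa,B)\Big(\Big\|\Big(\sum_jU_j^2\Big)^{1/2}\Big\|_q+\|\Lambda\|_q\Big).
$$

The proof is postponed to §4.

### The maximal operator

*Proof of Theorem A.* It suffices to bound $\mathfrak M_p$ when $2\kappa(G)/(\kappa(G)+1)<p<2$. Put $q=p'$. Fix $\delta$ so small that $\kappa:=((1+\delta)e^{\varpi(\delta)})^{1/2}$ satisfies $q<2\kappa/(\kappa-1)$. By duality it is enough to show
$$
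\Big\|\sum_j\mathcal A_j^*h_j\Big\|_q\lesssim1+\mathfrak M_p^{1-p/2}
\tag{3.1}
$$
for bounded $h_j\ge0$ supported in $V$ with $\|\sum h_j\|_q\le1$. Indeed, (3.1) gives $\mathfrak M_p\lesssim1+\mathfrak M_p^{1-p/2}$, hence $\mathfrak M_p\lesssim1$.

We treat $t>0$ and $t<0$ separately. In each case $\dot\gamma$ has constant sign, and by reflection we may take it positive. By Lemma 2.1, $\Gamma(x,I)$ is an arc of class $c\theta_I$, where $c=(1+\delta)/\kappa$. Give the arcs coming from $I_j$ the measure $2^jh_j(x)\,dx$, and group all arcs by class. Then $\mathcal A_j^*h_j=\sum_\theta U_{\theta,j}$, where $U_{\theta,j}$ is the contribution of class $\theta$. We apply Proposition 3.1 to the functions $U_\theta=\sum_jU_{\theta,j}$.

By (2.1), boundedly many $j$ contribute to each class. Therefore
$$
\sum_\theta U_\theta^2\lesssim\sum_{\theta,j}U_{\theta,j}^2\le\sum_j(\mathcal A_j^*h_j)^2 .
$$
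The dual of Lemma 2.2 now gives $\|(\sum U_\theta^2)^{1/2}\|_q\lesssim\mathfrak M_p^{1-p/2}$.

To estimate $\Lambda$, let $f\ge0$, $\|f\|_p=1$ and $\tilde f=M_2f$. Let $\Phi_k$ be Gaussian convolution in $x_2$ at scale $2^{-k}$. By the semigroup property, a vertical average of $f$ of radius greater than $2^{-k}$ is at most $C\Phi_k\tilde f$.

For $t$ interior to one of the intervals $I\subset I_j$, let $n(x,t)$ be the least integer $n\ge0$ with $c\theta_I\operatorname{dist}(t,\partial I)>2^{-b_j-n}$. By (2.3), the set $\{t\in I_j:n(x,t)=n\}$ has measure $O(2^{-j-n})$. Let $\mathcal A_{j,n}$ be the restriction of $\mathcal A_j$ to this set, and put $F_{j,n}=(\Phi_{b_j+n}-\Phi_{a_j})\tilde f$. Then
$$
\int f\,d\Lambda\lesssim\sum_{j,n}\int h_j\,\mathcal A_{j,n}\Phi_{b_j+n}\tilde f
\le\sum_j\int h_j\,\mathcal A_j\Phi_{a_j}\tilde f+\sum_{j,n}\int h_j\,\mathcal A_{j,n}|F_{j,n}| .
$$
By (2.2), $\mathcal A_j\Phi_{a_j}\tilde f\lesssim M\tilde f$, so the first sum on the right is $O(1)$.

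Also by (2.2), for any signs, $\sum_j\pm F_{j,n}=\sum_kc_k(\Phi_k-\Phi_{k-1})\tilde f$ with $|c_k|\lesssim n+1$. The Mikhlin and Khintchine inequalities give $\|(F_{j,n})_j\|_{L^p(\ell^2)}\lesssim n+1$. By Lemma 2.2 the second sum is at most
$$
C\,\mathfrak M_p^{1-p/2}\sum_{n\ge0}(n+1)2^{-n(p-1)/2}.
$$
Hence $\|\Lambda\|_q\lesssim1+\mathfrak M_p^{1-p/2}$, and (3.1) follows. ∎

### The singular Radon transform

Assume the hypotheses of Theorem B. Replacing $\omega(x,t)$ by $\omega(x,0)$ changes $\mathcal R$ by a bounded operator. So we must bound finite sums of the operators
$$
R_jf(x)=\chi(x)\int\phi_j(t)f(\Gamma(x,t))\,dt .
$$
Here $\chi\in C_c^\infty(V)$, and $\phi_j=2^j\phi(2^j\cdot)$ is smooth, odd and supported in $I_j$, with $\sum_{j\in\mathbb Z}\phi_j(t)=1/t$.

By (1.5), $\varpi(0+)=0$, so Theorem A holds for $\Gamma$ and $\Gamma^*$ with all $p>1$. The adjoint $\mathcal A_j^*$ is dominated by the corresponding average along $\Gamma^*$. Lemma 2.2 and duality therefore give
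$$
\big\|(\mathcal A_{j(n)}f_n)_n\big\|_{L^p(\ell^s)}\lesssim\|(f_n)_n\|_{L^p(\ell^s)},\qquad1<p,s<\infty,
\tag{3.2}
$$
and the same for $\Gamma^*$.

Let $\beta$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $L_0$ have multiplier $\beta(\xi_2)$, and let $L_k$, $k\ge1$, have multiplier $\beta(2^{-k}\xi_2)-\beta(2^{1-k}\xi_2)$. Let $\Pi_{j,k}$ have multiplier
$$
\beta(2^{-k-10}\xi_1/g_j^+)-\beta(2^{-k+11}\xi_1/g_j^-).
$$
The next lemma replaces the argument in [19] that uses $\ddot\gamma$.

**Lemma 3.2.** *Let $1<r<2$ and $k=b_j+n$ with $n\ge1$. Let $F$ be a Schwartz function with spectrum in $2^{k-6}\le|\xi_2|\le2^{k+6}$. Then*
$$
|R_j(1-\Pi_{j,k})F|\lesssim\epsilon_n\big(\mathcal A_j[(MF)^r]\big)^{1/r},\qquad\epsilon_n=\varpi(2^{-1-n/4})+2^{-n/(2r')}.
$$
*The same holds for $R_j^*$, with averages along $\Gamma^*$.*

*Proof.* Fix $x$, and apply Lemma 2.1 with $\delta=2^{-1-n/4}$. On an interval $I$, let $\theta=\pm\theta_I$ have the sign of $\dot\gamma$. Then $|\dot\gamma-\theta|\le(\varpi(\delta)+\delta)\theta_I$ on $I$.

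Put $F'=(1-\Pi_{j,k})F$ and $H=(\partial_1+\theta\partial_2)^{-1}F'$. Suppose $2^{k-7}\le|\xi_2|\le2^{k+7}$ and the multiplier of $1-\Pi_{j,k}$ is nonzero at $\xi$. Then either $|\xi_1|\le|\theta\xi_2|/4$ or $|\xi_1|\ge8|\theta\xi_2|$. In the first region, the multiplier taking $F$ to $H$ is $(2^k\theta_I)^{-1}$ times a bump function adapted to a rectangle. In the second, it is a sum over $2^l\gtrsim2^kg_j^+$ of $2^{-l}$ times such bumps. Hence
$$
|F'|+2^k\theta_I|H|+\theta_I|\partial_2H|\lesssim MF .
\tag{3.3}
$$

Let $\zeta(t)=\min\{1,2^k\theta_I\operatorname{dist}(t,\partial I)\}$. Along the curve, $F'=\frac d{dt}H+(\theta-\dot\gamma)\partial_2H$. Evaluating all functions at $\Gamma(x,t)$, we get
$$
\int_I\phi_jF'\,dt=\int_I\big[\phi_j(1-\zeta)F'-(\phi_j\zeta)'H+\phi_j\zeta(\theta-\dot\gamma)\partial_2H\big]\,dt .
$$
Let $Z$ be the union over $I$ of the sets $\{\zeta<1\}$. By (3.3), and since $2^k\theta_I\gtrsim2^{j+n}$, the integrand is at most
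$$
C2^j\big(1_Z+2^{-n}+\varpi(\delta)+\delta\big)MF .
$$
By (2.3), $|Z|\lesssim\delta^{-2}2^{-j-n}\lesssim2^{-j-n/2}$. Hölder's inequality gives the assertion.

We used only the support of $\phi_j$ and the bounds $\phi_j=O(2^j)$, $\phi_j'=O(2^{2j})$. The operator $R_j^*$ integrates along $\Gamma^*$ with the amplitude $\phi_j\,\chi(\Gamma^*)\,\partial_{y_2}\gamma^*$, which has the same properties. ∎

*Proof of Theorem B.* Let $f,h$ be Schwartz functions with $\|f\|_p=\|h\|_{p'}=1$. Put $f_k=L_kf$ and $h_k=\sum_{|l-k|\le5}L_lh$. Let $R_j^0$ be $R_j$ with $\gamma$ replaced by $x_2$. Any sum of the $R_j^0$ is $\chi$ times a Calderón–Zygmund operator in $x_1$, so it is uniformly bounded, also in the $\ell^2$-valued sense. The difference $D_j=R_j-R_j^0$ is given by
$$
D_jf(x)=\chi(x)\int_0^1\!\!\int\phi_j(t)(\gamma-x_2)\,\partial_2f\big(x_1+t,\,x_2+s(\gamma-x_2)\big)\,dt\,ds .
\tag{3.4}
$$
The function $\chi\cdot(\gamma-x_2)$ and its $x_2$-derivatives are $O(2^{-j})$. The $x_2$-derivative of $x_2+s(\gamma-x_2)$ lies in $[1/2,2]$. If $|l-k|>5$, repeated integration by parts in $x_2$ thus gives $\|L_lD_jL_k\|_{L^p\to L^p}\lesssim2^{-j-k-l}$.

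It remains to bound
$$
\sum_{k\le a_j}\langle D_jf_k,h_k\rangle-\sum_{k>a_j}\langle R_j^0f_k,h_k\rangle+\sum_{a_j<k\le b_j}\langle R_jf_k,h_k\rangle+\sum_{k>b_j}\langle R_jf_k,h_k\rangle,
$$
where all sums run over pairs $(j,k)$. In each case we use the Cauchy–Schwarz and Littlewood–Paley inequalities.

In the first sum, (3.4) and (2.2) give $|D_jf_k|\lesssim2^{k-a_j}Mf_k$. We sum in $j$ and apply the Fefferman–Stein inequality. The second sum is controlled by the vector-valued Calderón–Zygmund inequality. In the third, each $k$ occurs boundedly often, so (3.2) applies.

In the fourth sum write, with $\Pi=\Pi_{j,k}$,
$$
\langle R_jf_k,h_k\rangle=\langle R_j\Pi f_k,\Pi h_k\rangle+\langle R_j(1-\Pi)f_k,h_k\rangle+\langle\Pi f_k,R_j^*(1-\Pi)h_k\rangle .
$$
By (2.1), the operators $\sum_{j,k}\pm\Pi_{j,k}L_k$ are Marcinkiewicz multipliers with uniform bounds. Thus $\|(\Pi_{j,k}f_k)_{j,k}\|_{L^p(\ell^2)}\lesssim1$, and similarly for $h$. With (3.2), this bounds the sum of the first terms.

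For the other two terms, fix $n=k-b_j$. Each $k$ again occurs boundedly often, and $|\Pi f_k|\lesssim Mf_k$. Apply Lemma 3.2 with $r<\min(p,p')$, and (3.2) on $L^{p/r}(\ell^{2/r})$ and $L^{p'/r}(\ell^{2/r})$. The sum over $j$ is then $O(\epsilon_n)$. Finally, $\sum\epsilon_n<\infty$ by (1.5). ∎

## 4. Proof of Proposition 3.1

The arcs of one class generate an almost divergence-free field with values in a cone. At the aspect ratio of class $j$, later classes look horizontal and earlier ones look vertical. We shall average over the classes just after $j$ and over those just before $j$. For a suitable averaging length, the two averages nearly satisfy a Beltrami equation.

Splitting the indices into residue classes, we may assume $B\ge2\kappa^2$. Put $U=\sum U_j$, $S=(\sum U_j^2)^{1/2}$ and $k=(\kappa-1)/(\kappa+1)$. Fix $r$ with $q<r<2\kappa/(\kappa-1)$, so that $k(r-1)<1$. Implicit constants depend only on $\kappa,q,r$.

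The first lemma is a form of Bojarski's classical Neumann series argument.

**Lemma 4.1.** *Let $Q=[-1,1]^2$. Let $u,v,e^+,e^-,e^0,w\in L^2(2Q)$ be nonnegative, with $u,v,e^\pm\lesssim w$ and*
$$
|\partial_1u+\partial_2e^+|+|\partial_1e^-+\partial_2v|\lesssim w,\qquad|u-v|\le k(u+v)+e^0 .
$$
*Then for $F\subset Q$,*
$$
\int_Fu\lesssim|F|^{1/r'}\|w\|_2+\|e^++e^-+e^0\|_2 .
$$

*Proof.* Multiply $u,v,e^\pm,e^0$ by a cutoff equal to $1$ on $Q$. The hypotheses then hold on $\mathbb R^2$, with all functions supported in $2Q$. Put $h^+=\partial_1u+\partial_2e^+$ and $h^-=\partial_1e^-+\partial_2v$. With $T$ as in (1.6),
$$
u+v-T(u-v)=2\Delta^{-1}(\partial_1^2u+\partial_2^2v)=f_1-2\Delta^{-1}\partial_1\partial_2(e^++e^-),
$$
where $f_1=2\Delta^{-1}(\partial_1h^++\partial_2h^-)$. This identity shows $f_1\in L^2$. Fractional integration gives $\|f_1\|_r\lesssim\|w\|_{2r/(r+2)}\lesssim\|w\|_2$.

Write $u-v=\mu(u+v)+e$ with $|\mu|\le k$ and $|e|\le e^0$. Then $(1-T\mu)(u+v)=f_1+f_2$, where $\|f_2\|_2\lesssim\|e^++e^-+e^0\|_2$. By (1.6), $T\mu$ is a strict contraction on $L^2$ and on $L^r$. Apply its Neumann series to $f_1$ and $f_2$ separately, and use Hölder's inequality on $F$. ∎

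**Lemma 4.2.** *Let $O$ be bounded and open, $E\subset O$ and $0<\delta<1$. Suppose that $|E\cap R|\le\delta|R|$ for every closed axis-parallel rectangle $R\not\subset O$. Then*
$$
\int_EU\le C\delta^{1/r'}\int_OU+\int_O\Lambda+C_\delta|O|^{1/2}\|S\|_{L^2(O)},
\tag{4.1}
$$
*with $C$ independent of $\delta$.*

We first show that this implies the proposition. For a bounded set $E$, let $O$ be the union of the open axis-parallel rectangles in which $E$ has density greater than $\delta$. Then $O$ is bounded, contains almost every point of $E$, and satisfies the hypothesis of the lemma. By the strong maximal theorem, $|O|\le D|E|$ with $D=C_s\delta^{-s}$, for any $s>1$.

Write $f^{**}(t)=\sup_{|E|\le t}t^{-1}\int_Ef$. Then (4.1) gives
$$
U^{**}(t)\le C\delta^{1/r'}D\,U^{**}(Dt)+D\Lambda^{**}(Dt)+C_\delta D\big((S^2)^{**}(Dt)\big)^{1/2}.
$$
Take norms in $L^q(dt)$. The first term on the right contributes $C\delta^{1/r'}D^{1/q'}\|U^{**}\|_q$. Choose $s<q'/r'$ and then $\delta$ small, so that this term can be absorbed. Hardy's inequality in $L^q$ and $L^{q/2}$ now yields Proposition 3.1.

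*Proof of Lemma 4.2.* Discard the indices for which $U_j=0$ a.e. on $O$. Put
$$
\mathfrak m=\int_OU,\qquad\mathfrak s=\int_OS^2,\qquad\eta=\delta^{1/r'} .
$$

**Step 1. Vector fields and local means.** Let $|z|_j=\max(|z_1|,|z_2|/\theta_j)$ and $\nabla_j=(\partial_1,\theta_j\partial_2)$. Let $\rho_j(z)$ be the distance from $z$ to $O^c$ in the norm $|\cdot|_j$, and put $Q_j(z,c)=\{y:|y-z|_j\le c\rho_j(z)\}$. Since $\theta_j$ decreases,
$$
\rho_j\text{ is nondecreasing in }j,\qquad\theta_j\rho_j\text{ is nonincreasing in }j .
\tag{4.2}
$$

Let $0\le\zeta\le1$ be Lipschitz, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define $u_j,v_j,w_j$ on $O$ by inserting in $\int\mu_\alpha\,d\nu_j$ the respective weights
$$
\zeta(d/\rho_j),\qquad\zeta(d/\rho_j)\,\psi'/\theta_j,\qquad1_{\{d\ge\rho_j/2\}} .
$$
Here $d=d(t)$ and $\rho_j=\rho_j(\alpha(t))$. These are bounded functions, and
$$
u_j\le w_j\le U_j,\qquad|u_j-v_j|\le k(u_j+v_j),\qquad|\partial_1u_j+\theta_j\partial_2v_j|\lesssim w_j/\rho_j .
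\tag{4.3}
$$
For the last bound, test against a function in $C_c^\infty(O)$ and integrate by parts along each arc. There are no boundary terms. Since $\rho_j(\alpha(t))$ is $\kappa$-Lipschitz, the derivative of $\zeta(d/\rho_j)$ is $O(\rho_j^{-1}1_{\{d\ge\rho_j/2\}})$.

If $d<\rho_j$, the vertical segment in the definition of $\lambda_\alpha$ lies in $O$. Hence
$$
\sum_j\int_O(U_j-u_j)\le\int_O\Lambda ,
\tag{4.4}
$$
and it remains to estimate $\int_E\sum u_j$.

Define positive functions on $O$ by
$$
m_j(z)=\int_O\frac{\rho_j(y)\,U_j(y)}{\theta_j\,(\rho_j(y)+|z-y|_j)^3}\,dy .
$$
Since $\rho_j(y)+|z-y|_j\ge\rho_j(z)$, they are locally Lipschitz and
$$
|\nabla_jm_j|\lesssim m_j/\rho_j .
\tag{4.5}
$$
On $Q_j(z,1/2)$, both $m_j$ and $\rho_j$ are comparable to their values at $z$. The mean of $U_j$ over this rectangle is $O(m_j(z))$. Also $\int_Om_jf\lesssim\int_OU_j\,Mf$ for $f\ge0$, whence
$$
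\sum_j\int_Om_j\lesssim\mathfrak m,\qquad\sum_j\int_Om_j^2\lesssim\mathfrak s .
\tag{4.6}
$$

**Step 2. Intersections of arcs.** Let $j<i$ and $R(z)=Q_j(z,1/4)\cap Q_i(z,1/4)$. By (4.2), this rectangle has half-sides $\rho_j(z)/4$ and $\theta_i\rho_i(z)/4$. It lies in $Q_l(z,1/4)$ for $j\le l\le i$. We claim that
$$
\int_{R(z)}w_jw_i\lesssim|R(z)|\,m_j(z)m_i(z).
\tag{4.7}
$$

Let $\mathcal C_j$ be the set of arcs of class $\theta_j$ having a point in $Q_j(z,1/4)$ at which $d\ge\rho_j/2$. Each of them satisfies $\mu_\alpha(Q_j(z,1/2))\ge\rho_j(z)/(2\kappa)$. Therefore
$$
\nu_j(\mathcal C_j)\lesssim\theta_j\rho_j(z)m_j(z).
$$
On $R(z)$ we have $w_j\le\tilde U_j:=\int_{\mathcal C_j}\mu_\alpha\,d\nu_j$. The same statements hold for $i$.

For arcs $\alpha,\alpha'$ of classes $\theta_j,\theta_i$, the map $(t,t')\mapsto\alpha(t)-\alpha'(t')$ is injective, since their chords are never parallel. Its Jacobian is at least $\theta_j/(2\kappa)$ in absolute value. Hence, for almost every $a\in\mathbb R^2$,
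$$
\int\tilde U_j(y+a)\tilde U_i(y)\,dy\le2\kappa\theta_j^{-1}\nu_j(\mathcal C_j)\nu_i(\mathcal C_i).
$$
The left side is continuous in $a$. Setting $a=0$ proves (4.7).

Let $D_{ji}=\sum_{j<l<i}m_l$. On $R(z)$ it is comparable to $D_{ji}(z)$. For $y\in O$ we have $\int_O1_{R(z)}(y)|R(z)|^{-1}dz\gtrsim1$, as one sees by restricting $z$ to the concentric half of $R(y)$. Fubini's theorem and (4.7) thus give, for $\sigma>0$,
$$
\int_{\{D_{ji}\le2\sigma\}}w_jw_i\lesssim\int_{\{D_{ji}\le C\sigma\}}m_jm_i .
\tag{4.8}
$$

**Step 3. Averaging over the classes.** For $0\le\tau\le1$ put
$$
s_{j,\tau}(z)=m_1(z)+\dots+m_{j-1}(z)+\tau m_j(z),\qquad H_j(z)=[s_{j,0}(z),s_{j,1}(z)).
$$
For a sequence $(f_j)$, define $\mathbf f$ on $O\times\mathbb R$ by $\mathbf f(z,s)=f_j(z)/m_j(z)$ for $s\in H_j(z)$, and $\mathbf f=0$ elsewhere. Thus $\int\mathbf f\,ds=\sum f_j$. Below, $\|\cdot\|$ is the norm of $L^2(O\times\mathbb R)$.

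Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$. Set
$$
P_\sigma^\pm F(z,s)=\int\phi(\tau)F(z,s\pm\sigma\tau)\,d\tau,\qquad P_\sigma F(z,s)=\int_{-1}^1F(z,s+\sigma\tau)\,d\tau .
$$
Since $D_{ji}=\operatorname{dist}(H_j,H_i)$, expanding the square and using (4.8) gives
$$
\sigma\|P_\sigma\mathbf w\|^2\lesssim\mathfrak s+\int_O\ \sum_{\operatorname{dist}(H_j,H_i)\le C\sigma}m_jm_i .
$$
By symmetry, we need only consider pairs with $m_i\le m_j$. For fixed $j$, the corresponding $H_i$ have total length $O(m_j+\sigma)$. So (4.6) yields
$$
\|P_\sigma\mathbf w\|^2\lesssim\mathfrak m+\mathfrak s/\sigma\lesssim\mathfrak m\qquad\text{for }\sigma\ge\sigma_0:=\eta^{-2}\mathfrak s/\mathfrak m .
\tag{4.9}
$$

We have $\sum_{n\ge0}|\hat\phi(2^n\xi)-\hat\phi(-2^n\xi)|^2\lesssim(1+\xi^2)^{-2}$. The kernel $e^{-|s|}/2$ of the multiplier $(1+\xi^2)^{-1}$ is dominated by a summable combination of translates of $1_{[-1,1]}$. Since $0\le\mathbf v\le\kappa\mathbf w$, Plancherel's theorem in $s$ gives
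$$
\sum_{n\ge0}\|(P^+_{2^n\sigma_0}-P^-_{2^n\sigma_0})\mathbf v\|^2\lesssim\|P_{\sigma_0}\mathbf w\|^2\lesssim\mathfrak m .
$$
We can therefore fix $\sigma=2^n\sigma_0$, with $0\le n\le\eta^{-2}$, such that
$$
e^0:=2|P^+_\sigma\mathbf v-P^-_\sigma\mathbf v|\quad\text{satisfies}\quad\|e^0\|\lesssim\eta\,\mathfrak m^{1/2}.
\tag{4.10}
$$
Put $u=P_\sigma^+\mathbf u$, $v=P_\sigma^-\mathbf v$ and $w=P_\sigma\mathbf w$. Applying $P_\sigma^+$ to the middle inequality in (4.3), we obtain
$$
|u-v|\le k(u+v)+e^0 .
\tag{4.11}
$$

**Step 4. The differential inequalities.** Fix $(j,\tau)$, and regard all functions as functions of $z$ by setting $s=s_{j,\tau}(z)$. Then
$$
u=\sum_{i\ge j}c_i^+u_i,\qquad v=\sum_{i\le j}c_i^-v_i,\qquad w=\sum_ic_iw_i,
$$
where
$$
c_i^\pm=\frac1\sigma\int_0^1\phi\Big(\pm\frac{s_{i,\tau'}-s_{j,\tau}}\sigma\Big)d\tau'
$$
and $c_i$ is the same expression with $1_{[-1,1]}$ in place of $\phi$. Define
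$$
e^+=\sum_{i\ge j}\frac{\theta_i}{\theta_j}c_i^+v_i,\qquad e^-=\sum_{i\le j}\frac{\theta_j}{\theta_i}c_i^-u_i .
$$
Clearly $u,v,e^\pm\lesssim w$. We claim that
$$
|\partial_1u+\theta_j\partial_2e^+|+|\partial_1e^-+\theta_j\partial_2v|\lesssim w/\rho_j .
\tag{4.12}
$$

By (4.2) and (4.5),
$$
|\nabla_im_l|\le|\nabla_lm_l|\lesssim\frac{m_l}{\rho_j}\quad(j\le l\le i),\qquad
\frac{\theta_j}{\theta_i}|\nabla_im_l|\le\frac{\theta_j}{\theta_l}|\nabla_lm_l|\lesssim\frac{m_l}{\rho_j}\quad(i\le l\le j).
$$
The quantity $|s_{i,\tau'}-s_{j,\tau}|$ is a combination of these $m_l$ with constant nonnegative coefficients. It is at most $\sigma$ on the support of the integrand. Writing $\vartheta_i=\min(1,\theta_j/\theta_i)$, we conclude that $\vartheta_i|\nabla_ic_i^\pm|\lesssim c_i/\rho_j$. Also $\vartheta_i/\rho_i\le1/\rho_j$ by (4.2). The product rule and (4.3) give
$$
\vartheta_i\big|\partial_1(c_i^\pm u_i)+\theta_i\partial_2(c_i^\pm v_i)\big|\lesssim c_iw_i/\rho_j .
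$$
Summing in $i$ proves (4.12).

As $(j,\tau)$ varies, $e^\pm$ become functions of $(z,s)$, which we extend by zero. They satisfy $e^\pm\lesssim\sum_{l\in\mathbb Z}2^{-|l|}c_{j+l}w_{j+l}$ for $s\in H_j$. As a function of $(z,s)$, $c_i=P_\sigma(1_{H_i}/m_i)$, so $\int c_i^2\,ds\le2/\sigma$. Hence for each $l$, the function equal to $c_{j+l}w_{j+l}$ on $H_j$ has squared norm at most $2\mathfrak s/\sigma\le2\eta^2\mathfrak m$. With (4.10), this shows that
$$
e:=e^++e^-+e^0\quad\text{satisfies}\quad\|e\|\lesssim\eta\,\mathfrak m^{1/2}.
\tag{4.13}
$$

**Step 5. Conclusion.** For fixed $(j,\tau)$, take a Whitney cover of $O$ by rectangles $Q=Q_j(z,1/4)$ whose doubles have bounded overlap. Since $Q_j(z,1)\not\subset O$, we have $|E\cap Q|\le16\delta|Q|$. After rescaling $Q$ to a square, (4.11) and (4.12) are the hypotheses of Lemma 4.1. Thus
$$
\int_{E\cap Q}u\,dz\lesssim|Q|^{1/2}\|\eta w+e\|_{L^2(2Q)} .
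$$
As $m_j$ is comparable to a constant on $2Q$, summing over $Q$ gives
$$
\int_Eu\,m_j\,dz\lesssim\Big(\int_Om_j\,dz\Big)^{1/2}\Big(\int_O(\eta w+e)^2m_j\,dz\Big)^{1/2}.
$$
Integrate in $\tau$ and sum in $j$, noting that $ds=m_j\,d\tau$. By (4.6), (4.9) and (4.13),
$$
\int_E\int_0^{s_{N,1}(z)}u\,ds\,dz\lesssim\mathfrak m^{1/2}\big(\eta\|w\|+\|e\|\big)\lesssim\eta\,\mathfrak m .
$$
The function $u$ vanishes unless $-\sigma\le s\le s_{N,1}(z)$, and
$$
\int_E\int_{-\sigma}^0u\,ds\,dz\lesssim(\sigma|O|\mathfrak m)^{1/2}\le C_\delta(|O|\mathfrak s)^{1/2}.
$$
Since $\int u\,ds=\sum u_j$, these two estimates and (4.4) prove (4.1). ∎

## 5. Proof of Theorem C

Let $\mathbb T=\mathbb R/\mathbb Z$. Call a pair of positive functions on $\mathbb T^d$ *admissible* if
$$
\mathcal U=1+\sum_{l\text{ odd}}\partial_lW_l,\qquad\mathcal V=1+\sum_{l\text{ even}}\partial_lW_l,
$$
where $W_l$ is a smooth function of the first $l$ variables $\zeta_1,\dots,\zeta_l$.

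**Lemma 5.1.** *Let $\kappa>1$ and $q=2\kappa/(\kappa-1)$. There are admissible pairs with $\kappa^{-1}<\mathcal V/\mathcal U<\kappa$ and $\|\mathcal U\|_q$ arbitrarily large.*

*Proof.* Start from the constant pair $(n_0,n_0)$, where $n_0+1<\kappa n_0$. Suppose that the current pair depends on $l-1$ variables, with $l$ odd, and equals $(n,n)$ on an open set $Y_n$.

Add $\chi(\zeta_1,\dots,\zeta_{l-1})H(\zeta_l)$ to $\mathcal U$. Here $0\le\chi\le1$ is smooth, supported in $Y_n$, and equal to $1$ on nearly all of it. The function $H$ is smooth with mean zero, satisfies $n/\kappa<n+H\le n+1$, and equals $1$ on as large an interval as these conditions nearly allow. Where $\chi=H=1$, the new pair is $(n+1,n)$. On the interior of that set, modify $\mathcal V$ in the same way, using the next variable and values in $((n+1)/\kappa,n+1]$.

The ratio $\mathcal V/\mathcal U$ stays in $(\kappa^{-1},\kappa)$. The pair now equals $(n+1,n+1)$ on an open set $Y_{n+1}$, with $|Y_{n+1}|/|Y_n|$ as close as we wish to
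$$
\frac{n-n/\kappa}{n+1-n/\kappa}\cdot\frac{n-(n+1)/\kappa}{n+1-(n+1)/\kappa}=1-\frac qn+O(n^{-2}).
$$
Thus we can keep $|Y_n|\gtrsim n^{-q}$. Later steps preserve $\max(\mathcal U,\mathcal V)\ge n$ on $Y_n$, so $\mathcal U>n/\kappa$ there. Stopping at $n_1$ gives $\int\mathcal U^q\gtrsim\log(n_1/n_0)$. Finally, divide both functions by $n_0$. ∎

**Lemma 5.2.** *Let $(\mathcal U,\mathcal V)$ be admissible with $\kappa^{-1}<\mathcal V/\mathcal U<\kappa$, and let $1<p<\infty$. There is an $N$ with the following property.*

*Let $\psi_0$ be smooth on $(0,1]$, with $g=\psi_0'>0$ and $\psi_0''>0$. Let $J$ be a set of $N$ consecutive positive integers. Then $\psi_0$ can be modified on compact subsets of the intervals $(2^{-j},2^{1-j})$, $j\in J$, to a smooth $\psi$ with $g/\kappa\le\psi'\le\kappa g$, such that*
$$
\max_{j\in J}2^j\int_{2^{-j}}^{2^{1-j}}f\big(x+(t,\psi(t))\big)\,dt\ge\tfrac18\|\mathcal U\|_{p'}\qquad\text{for all }x\in\mathbb R^2,
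\tag{5.1}
$$
*for some continuous $\mathbb Z^2$-periodic $f\ge0$ with $\|f\|_{L^p(\mathbb T^2)}\le2$.*

*Proof.* Let $F=(\mathcal U/\|\mathcal U\|_{p'})^{p'-1}$, so that $\|F\|_p=1$ and $\int F\mathcal U=\|\mathcal U\|_{p'}$. By compactness there are finitely many points $\zeta^j\in\mathbb T^d$ with
$$
\max_j\int F(\zeta-\zeta^j+\zeta')\,\mathcal U(\zeta')\,d\zeta'\ge\tfrac12\|\mathcal U\|_{p'}\qquad\text{for all }\zeta .
$$
Their number is $N$, and we index them by $J$.

For a large integer $\lambda$, define a homomorphism $\pi:\mathbb T^2\to\mathbb T^d$ by $\pi(y)=(\lambda y_2,\lambda^2y_1,\lambda^3y_2,\dots)$. Put
$$
\alpha=\sum_{l\text{ odd}}\lambda^{-l}W_l\circ\pi,\qquad\beta=\sum_{l\text{ even}}\lambda^{-l}W_l\circ\pi .
$$
Up to errors $O(1/\lambda)$,
$$
1+\partial_2\alpha=\mathcal U\circ\pi,\qquad1+\partial_1\beta=\mathcal V\circ\pi,\qquad\partial_1\alpha=\partial_2\beta=0 .
\tag{5.2}
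$$
Let $\theta$ range over the values of $g$ on our $N$ intervals. For large $\lambda$, the map
$$
\Psi_\theta(y)=(y_1,\ y_2+\alpha(y)-\theta\beta(y))
$$
is a diffeomorphism of $\mathbb T^2$ with Jacobian $\mathcal U\circ\pi+O(1/\lambda)$.

Testing on characters shows that the image of Haar measure under $\pi$ tends to Haar measure as $\lambda\to\infty$. In particular we can choose $z^j$ with $\pi(z^j)\to\zeta^j$. For large $\lambda$, the function $f_0=F\circ\pi$ then satisfies $\|f_0\|_p\le2$ and
$$
\max_j\inf_\theta\int_{\mathbb T^2}f_0\big(x-z^j+\Psi_\theta^{-1}(y)\big)\,dy\ge\tfrac13\|\mathcal U\|_{p'}\qquad\text{for all }x .
\tag{5.3}
$$

Let $\chi_j\in C_c^\infty(2^{-j},2^{1-j})$ satisfy $0\le\chi_j\le1$, with $\chi_j=1$ on the middle half. For a large integer $L$, define $\psi$ on this interval by
$$
\psi+L^{-1}\chi_j(t)\,(\alpha-g(t)\beta)\big(z^j+L(t,\psi)\big)=\psi_0(t).
$$
The left side has positive $\psi$-derivative, so there is a unique smooth solution. Differentiating and using (5.2), we find
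$$
\frac{\psi'}g=\frac{1-\chi_j+\chi_j\mathcal V\circ\pi}{1-\chi_j+\chi_j\mathcal U\circ\pi}+O(1/\lambda)+O_\lambda(1/L).
$$
This lies in $(\kappa^{-1},\kappa)$ if first $\lambda$ and then $L$ is large.

Where $\chi_j=1$, we have $z^j+L(t,\psi(t))=\Psi_{g(t)}^{-1}\big(z^j+L(t,\psi_0(t))\big)$. By van der Corput's lemma, the points $\big(t,L(t,\psi_0(t))\big)$ equidistribute in the product of the interval with $\mathbb T^2$ as $L\to\infty$. The convergence is uniform on compact families of continuous test functions. Thus (5.3) gives (5.1) for $f(x)=f_0(Lx)$ and large $L$. ∎

*Proof of (i).* Let $p=2\kappa/(\kappa+1)$ and $\psi_0=t^2/2$. By Lemma 5.1, choose pairs with $\|\mathcal U_m\|_{p'}\ge m$. Apply Lemma 5.2 to them on blocks of dyadic intervals which tend to $0$ and are separated by gaps. Extend the resulting $\psi$ as an odd function.

Restricted to a fixed large square, the functions $f_m$ are bounded in $L^p$, while $\mathcal Mf_m\gtrsim m$ on $\Omega$ for large $m$. So $\mathcal M$ is not of weak type $(p,p)$. Smaller exponents are excluded by interpolation with $L^\infty$.

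For a $C^\infty$ example, replace $\psi'$ by $c(|t|)\psi'$, where $c$ is smooth and nondecreasing for $t>0$ and equals a constant $c_m$ on the $m$th block. Let the $1/c_m$ be integers growing so fast that the new function is smooth and flat at $0$. Then (1.3) holds with $g(t)=tc(t)$. On the $m$th block the new function is $c_m\psi$ plus a constant. Since (5.1) holds for all $x$, the functions $f_m(x_1,x_2/c_m)$ give the same conclusion. ∎

*Proof of (ii).* For $m\ge2$, take $d=1$, $\mathcal V=1$, and a smooth positive $\mathcal U_m$ of mean one with $\|\mathcal U_m\|_{m'}\ge m$. This pair satisfies the ratio condition with some $\kappa_m$. Apply Lemma 5.2 with $p=m$ and $g(t)=e^{-1/t}$, on a block so close to $0$ that $\kappa_m\le e^{1/(2t)}$ there.

Then $g(t/2)\le\psi'(t)\le g(2t)$, so (D.H.) holds. For each finite $p$, the functions $f_m$ with $m\ge p$ are bounded in $L^p(\mathbb T^2)$, while $\mathcal Mf_m\gtrsim m$. Theorem A forces $\kappa(G)=\infty$. ∎

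*Proof of (iii).* We may assume $\Theta\le1/2$. For $m\ge1$ put
$$
b_m(y)=\Theta\Big(\frac1{\tau_my}\Big)\sin(\tau_my)\qquad\text{if }2^m\pi\le\tau_my\le n_m\pi,
$$
and $b_m=0$ elsewhere. Choose the integer $n_m$ so that $\int b_m(y)\sin(\tau_my)\,dy/y\ge m$. This is possible because the Dini integral diverges, and the condition does not involve $\tau_m$.

Starting from $\tau_0=1$, choose $\tau_m$ so large that $\operatorname{supp}b_m\subset(0,1/\tau_{m-1})$ and, by the Riemann–Lebesgue lemma,
$$
\Big|\int\sum_{l<m}b_l(y)\sin(\tau_my)\frac{dy}y\Big|\le1 .
$$
Let $b=\sum b_m$. The terms with $l>m$ are supported in $(0,1/\tau_m)$, so
$$
\int_0^1b(y)\sin(\tau_my)\frac{dy}y\ge m-2 .
\tag{5.4}
$$

By the second mean value theorem, $B(y)=\sum_m\int_0^yb_m(s)\,ds/s$ is bounded. Define $y=\psi(t)$ for $t>0$ by $t^2=ye^{B(y)}$, and extend $\psi$ as an odd function. Then
$$
2\frac{dt}t=(1+b(y))\frac{dy}y,\qquad\psi'(t)=\frac{2te^{-B(y)}}{1+b(y)}\approx t .
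$$

We claim that $|b(y)-b(y')|\lesssim\Theta(\delta)$ when $|y-y'|\le\delta y$ and $\delta\le1/2$. Since $b_m$ vanishes at the ends of its support, it suffices to consider two points in one support. If $\delta\ge1/(\tau_my)$, use the size of $b_m$. Otherwise use $|b_m'|\lesssim\tau_m\Theta(1/(\tau_my))$ and the fact that $\Theta(s)/s$ is nonincreasing. It follows that $\varpi_G(\delta)\lesssim\delta+\Theta(\delta)\lesssim\Theta(\delta)$.

Suppose that $\mathcal R$ were bounded from $L^p$ to $L^p(\Omega)$. By translation invariance, the Hilbert transform along $(t,\psi(t))$, $|\psi(t)|\le1$, would be bounded on $L^p(\mathbb R^2)$. Its multiplier, which is continuous, would then be bounded. But at $(0,\tau)$ this multiplier equals
$$
i\int_0^1\sin(\tau y)(1+b(y))\frac{dy}y ,
$$
which is unbounded by (5.4). ∎
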